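\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Small covers up to equivariant blow-ups]{Topological types of small covers up to equivariant blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\geq2$, one manifold and one operation suffice to construct all small covers. Each of them is obtained from $\R P^n$ by equivariant blow-ups and blow-downs along submanifolds of codimension two, without leaving the class of small covers. Blow-ups alone turn it into the real locus of a smooth projective toric variety. Together with a recent theorem of Tschinkel and Zhang, this shows that any two 3-dimensional small covers have a common equivariant blow-up. As an application, we obtain generators for the equivariant unoriented cobordism group of small covers.
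\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A small cover, in the sense of Davis and Januszkiewicz \cite{DJ}, is a closed manifold $M^n$ with a locally standard $(\Z_2)^n$-action whose orbit space is a simple convex polytope $P$. The isotropy groups assign to every facet $F$ of $P$ a vector $\lambda(F)\in(\Z_2)^n$, its \emph{color}, and the colors around any vertex form a basis. An assignment with this property is a \emph{coloring}. It determines the manifold: up to equivariant homeomorphism, $M^n$ is
\[
M(P,\lambda)=P\times(\Z_2)^n/\sim,
\]
where $(x,g)\sim(x,h)$ if $g-h$ lies in the span of the colors of the facets through $x$. The real locus of a smooth projective toric variety is an example. Its colors are the primitive ray generators of the fan, reduced mod 2.

Several authors have constructed the 3-dimensional small covers from basic pieces. Izmestiev \cite{Iz} treated those with only three colors. L\"u and Yu \cite{LY} treated all of them, starting from $\R P^3$ and $S^1\times\R P^2$ with certain actions and using six operations. Kuroki \cite{Ku} expressed two of these operations through connected sum and surgery. Nishimura \cite{Ni} then showed that connected sum and surgery suffice if one starts from four small covers: $T^3$, $\R P^3$, and $S^1\times\R P^2$ with two different actions. These arguments use special properties of 3-polytopes. The survey \cite{LWY} asks for such constructions for manifolds over simple polytopes in general, and we know of no earlier one that covers all small covers of a dimension $n\geq4$.

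In this paper we treat all dimensions at once. Let $\mathcal P^n$ be the set of colored simple $n$-polytopes $(P,\lambda)$, up to combinatorial equivalences preserving colors, and let $\mathcal M^n$ be the corresponding set of small covers. Let $F=F_1\cap\cdots\cap F_k$ be a face of codimension $k\geq2$. The \emph{blow-up} of $(P,\lambda)$ along $F$ is obtained by cutting off $F$ and giving the new facet the color $\lambda(F_1)+\cdots+\lambda(F_k)$. The reverse step, between two members of $\mathcal P^n$, is a \emph{blow-down}. We call a pair \emph{toric} if it comes from a smooth projective fan by reduction mod 2. The simplest toric pair is $(\Delta^n,\lambda_0)$, with colors $e_1,\dots,e_n,e_1+\cdots+e_n$, where $e_1,\dots,e_n$ is the standard basis. In combinatorial terms, the main result reads as follows.

\begin{thm}\label{T1}
Let $n\geq2$.
\begin{enumerate}
\item Every pair in $\mathcal P^n$ is obtained from $(\Delta^n,\lambda_0)$ by finitely many blow-ups and blow-downs of codimension two, with all intermediate pairs in $\mathcal P^n$.
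\item Every pair in $\mathcal P^n$ becomes toric after finitely many blow-ups of codimension two.
\item If $n\leq3$, any two pairs in $\mathcal P^n$ have a common iterated blow-up. The same holds in every dimension in which Oda's strong factorization conjecture is true.
\end{enumerate}
\end{thm}

On $\mathcal M^n$ the operation is the real blow-up along a \emph{facial submanifold}, that is, the preimage of a face. This gives the topological form of the result.

\begin{thm}\label{T2}
Let $M$ be a small cover of dimension $n\geq2$.
\begin{enumerate}
\item $M$ is obtained from $\R P^n$, with its standard action, by equivariant blow-ups and blow-downs along facial submanifolds of codimension two. All intermediate manifolds are small covers.
\item After finitely many such blow-ups, $M$ becomes equivariantly homeomorphic to the real locus of a smooth projective toric variety.
\item If $n=3$, then $M$ is obtained from $\R P^3$ by a sequence of equivariant blow-ups along fixed points and facial circles, followed by a sequence of equivariant blow-downs.
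\end{enumerate}
\end{thm}

\begin{rem}
For $n=3$, the blow-up along an edge is the operation $\sharp^e$ of \cite{LY}, performed with a prism whose small cover is $S^1\times\R P^2$. So one special case of one of the six operations, together with its inverse, produces everything from a single action on $\R P^3$.

Both directions of the operation are needed, in every dimension, even if finitely many generators are allowed. Blow-downs decrease the number of facets. A pair whose colors all lie in one basis is not a blow-up of any pair, and there are infinitely many such pairs, for instance over products of an even polygon and a cube.
\end{rem}

\begin{rem}
Choi and Jang \cite{CJ} showed that a coloring need not lift to an integral characteristic function. By part (2), it does lift after blow-ups, and even to a projective fan.

Part (1) is an equivariant analogue of the blow-up equivalence of closed manifolds, due to Benedetti and Marin \cite{BM} in dimension three and to Mikhalkin \cite{Mi} in general. On the combinatorial side, the closest results we know are the theorem of Adiprasito and Pak \cite{AP} on common stellar subdivisions of uncolored complexes, and that of Izmestiev, Klee and Novik \cite{IKN} on moves between balanced complexes.
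\end{rem}

\begin{rem}
One would like to have Theorem~\ref{T1}(3) for all $n$. We have not been able to prove this. For $n\geq4$ we only reduce it to Oda's conjecture, which is open there. For $n=3$ it rests on the recent preprint \cite{TZ}. Parts (1) and (2) do not use that preprint.
\end{rem}

As an application, we consider the group $\widehat{\mathcal M}^n$ generated by the equivariant unoriented cobordism classes of $n$-dimensional small covers.

\begin{thm}\label{T3}
For $n\geq2$, the group $\widehat{\mathcal M}^n$ is generated by small covers that are $\R P^2$-bundles over $(n-2)$-dimensional small covers. In particular, $\widehat{\mathcal M}^3$ is generated by actions on $S^1\times\R P^2$.
\end{thm}

This removes $\R P^3$ from the generators in \cite[Theorem 1.3]{LY}. Generators of another kind were found by L\"u and Tan \cite{LT}.

The paper is arranged as follows. In Section~\ref{sec2} we introduce a piecewise linear equivalence of colored complexes, and realize two operations by it: the cancellation of a dipole and the change of a color. In Section~\ref{sec3} we show that all colored spheres of a given dimension are equivalent, and deduce Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{sec4} and~\ref{sec5}.

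\section{Operations on $\mathcal P^n$ and on colored spheres}\label{sec2}

\subsection{Blow-ups}
We pass from $P$ to the dual simplicial sphere $K$, whose vertices carry the colors. A face of codimension $k$ becomes a simplex $\sigma$ with $k$ vertices. The blow-up is the stellar subdivision of $K$ at $\sigma$, and the color of the new vertex $m_\sigma$ is the sum of the colors of $\sigma$. We write $*$ for the join, with $\partial\sigma=\{\emptyset\}$ when $\sigma$ is a vertex.

The following standard observation appears for $k=3$ in \cite{DK}.

\begin{lem}\label{codim2}
Every blow-up in $\mathcal P^n$ is a composite of blow-ups and blow-downs of codimension two within $\mathcal P^n$.
\end{lem}

\begin{proof}
Let $\sigma=\tau*y$ have $k\geq3$ vertices, where $y$ is a vertex, and let $L$ be its link. Blowing up $\sigma$ and then $\tau$ has the same result as blowing up $\tau$ and then the edge $m_\tau*y$. Indeed, both replace $\sigma*L$ by
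\[
m_\sigma*\{m_\tau,y\}*\partial\tau*L,
\]
where the braces denote two points. Both subdivide the other simplices containing $\tau$ in the same way, and the colors agree. So the blow-up of $\sigma$ is a composite of three blow-ups and blow-downs of smaller codimension. Every complex involved is an iterated blow-up of $K$, and hence belongs to $\mathcal P^n$. Now use induction on $k$.
\end{proof}

\subsection{Equivalences}
We need a wider class of objects. A \emph{complex} is a finite regular cell complex whose closed cells are simplices. Different cells may have the same vertices. A complex is a \emph{sphere} if its barycentric subdivision is a PL sphere, and its top-dimensional cells are then its \emph{facets}. The cells of $K$ containing a cell $\alpha$ form the face poset of a complex $L$, the \emph{link} of $\alpha$, and there is a natural map $\alpha*L\to K$. Links in a sphere are spheres.

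A \emph{coloring} $\lambda$ of a complex in a $\Z_2$-vector space $W$ assigns vectors to the vertices, so that those of each cell are linearly independent. A colored sphere has \emph{rank} $n$ if it has dimension $n-1$ and $\dim W=n$.

Replace each cell $\sigma$ of a colored complex $K$ by the orthant $\R_{\geq0}^\sigma$, and glue the orthants along their faces. We denote the resulting cone over $K$ by $C(K)$. Its \emph{lattice points} are the points $\sum a_yy$ with integer coordinates. Such a point is given the color $\sum a_y\lambda(y)$.

\begin{dfn}\label{equiv}
An \emph{equivalence} $f\colon K\to K'$ of complexes colored in $W$ is a homeomorphism $C(K)\to C(K')$ with the following properties.
\begin{enumerate}
\item[(a)] $C(K)$ is a finite union of rational polyhedral cones, each lying in an orthant and mapped linearly into an orthant.
\item[(b)] $f$ restricts to a color-preserving bijection of the lattice points.
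\end{enumerate}
\end{dfn}

Inverses and composites of equivalences are equivalences. We shall use three ways of producing them.
\begin{enumerate}
\item[(E1)] A blow-up subdivides $C(K)$ along the ray through $\sum_{y\in\sigma}y$. It changes neither the lattice points nor their colors, so it is an equivalence.
\item[(E2)] We have $C(K*A)=C(K)\times C(A)$. So an equivalence $f\colon K\to K'$ gives an equivalence $f\times\id\colon K*A\to K'*A$ whenever these joins are colored complexes.
\item[(E3)] Suppose that $X$ and $X'$ have a common subcomplex $Z$, and are attached to a complex $K_0$ by the same color-preserving cellular map $Z\to K_0$. An equivalence $X\to X'$ which is the identity on $Z$ extends by the identity of $K_0$.
\end{enumerate}

We denote a colored path by the sequence of its colors.

\begin{lem}\label{paths}
Let $a,b$ be independent vectors and let $c=a+b$. There are equivalences
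\[
(a,b,a,b)\to(a,b)\qquad\text{and}\qquad(a,b,a)\to(a,c,a)
\]
which are the identity on the two endpoints.
\end{lem}

\begin{proof}
The path $(a,b,c,a,b)$ is a blow-up of $(a,b,a,b)$. It is also reached by the blow-ups
\[
(a,b),\quad(a,c,b),\quad(a,b,c,b),\quad(a,b,c,a,b).
\]
The path $(a,c,b,a)$ is a blow-up of both $(a,b,a)$ and $(a,c,a)$.
\end{proof}

\subsection{Cancellation of a dipole}
A colored sphere of rank $n$ is \emph{linear} if all its colors belong to a fixed basis $e_1,\dots,e_n$. The simplest one, $D_n$, consists of two simplices glued along their boundaries. We call a facet $\sigma$ of a linear sphere $K$ \emph{standard} if some equivalence $K\to D_n$ maps $\sigma$ isomorphically onto a facet.

A linear sphere is determined by its dual graph. The nodes are the facets, and there is a \emph{$j$-edge} for each codimension-one cell that misses the color $e_j$. In crystallization theory such graphs are called gems.

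Let $\{1,\dots,n\}=I\sqcup J$ with $I$ and $J$ nonempty. Two facets $\sigma_1,\sigma_2$ form a \emph{dipole} of type $I$ if they are joined by an $i$-edge for every $i\in I$, and their faces $\alpha_1,\alpha_2$ with colors $e_i$, $i\in I$, are different cells. The second condition says that no path with labels in $J$ joins $\sigma_1$ to $\sigma_2$. To \emph{cancel} the dipole, delete both nodes and, for each $j\in J$, join the $j$-neighbor of $\sigma_1$ to that of $\sigma_2$ by a $j$-edge. The inverse move is an \emph{insertion}.

We use the following case of the dipole theorem of Ferri and Gagliardi \cite{FG}; see also \cite{BG}. It is obvious for $n=2$.

\begin{thm}[Ferri--Gagliardi]\label{FG}
Every linear sphere of rank $n\geq2$ is connected to $D_n$ by finitely many cancellations and insertions of dipoles, through linear spheres.
\end{thm}

For $n=3$, cancelling a dipole with $|I|=1$ is dual to the surgery of \cite{Iz}. The next lemma is the main step of the paper. It realizes every dipole move by an equivalence.

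\begin{lem}\label{dipole}
Assume that all facets of all linear spheres of rank less than $n$ are standard. Let $K$ be a linear sphere of rank $n$, and let $K'$ be obtained by cancelling a dipole $\sigma_1,\sigma_2$. Then for every other facet $\sigma$ there is an equivalence $K\to K'$ which is the identity on $\sigma$. In particular, $\sigma$ is standard in $K$ if and only if it is standard in $K'$.
\end{lem}

\begin{proof}
The cells $\alpha_1\ne\alpha_2$ have the same colors, so at most one of them is a face of $\sigma$. By symmetry, assume that $\alpha_2$ is not. Write $\sigma_1=\alpha_1*\beta$ and $\sigma_2=\alpha_2*\beta$, where $\beta$ is the common face with colors $e_j$, $j\in J$. The cells $\alpha_1$ and $\alpha_2$ have the same boundary $\partial\alpha$. The link of $\beta$ is a sphere containing the sphere $\alpha_1\cup\alpha_2$ of the same dimension, so the two coincide. Thus $\sigma_1$ and $\sigma_2$ are the only facets containing $\beta$.

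Let $L$ be the link of $\alpha_2$. It is a linear sphere of rank $|J|<n$. We identify $\beta$ with the facet of $L$ given by $\sigma_2$, and let $B$ be $L$ with this open cell removed. The join $(\alpha_1\cup\alpha_2)*L$ is the union of
\[
X=(\alpha_1*\beta)\cup(\alpha_2*L)\qquad\text{and}\qquad X'=\alpha_1*B,
\]
and these meet in $Z=(\alpha_1*\partial\beta)\cup(\partial\alpha*B)$.

Let $K_0$ consist of the cells of $K$ containing neither $\alpha_2$ nor $\beta$. It includes $\sigma$. The cells of $X$ outside $Z$ are those containing $\alpha_2$ or $\beta$. The natural map $X\to K$ takes them bijectively to the cells outside $K_0$, and it takes $Z$ into $K_0$. Hence $K=K_0\cup_ZX$.

Attaching $X'$ in place of $X$ removes $\sigma_1$ and $\sigma_2$. It also glues the faces formerly on $\alpha_2*\partial\beta$ to the corresponding faces on $\alpha_1*\partial\beta$. This is the cancellation, so $K'=K_0\cup_ZX'$. By (E3), it remains to find an equivalence $X\to X'$ which is the identity on $Z$.

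First suppose that $B$ is a single simplex $\bar\beta$. Blow up each of $\alpha_1,\alpha_2,\beta,\bar\beta$, and call the new vertices $a_1,a_2,b,\bar b$. (A cell which is a vertex is left unchanged and serves as the new vertex.) Then
\begin{align*}
X&\ \text{ becomes }\ (\text{the path }a_1,b,a_2,\bar b)*\partial\alpha*\partial\beta,\\
X'&\ \text{ becomes }\ (\text{the edge }a_1,\bar b)*\partial\alpha*\partial\beta,
\end{align*}
and $Z$ becomes $\{a_1,\bar b\}*\partial\alpha*\partial\beta$. The vertices $a_1,a_2$ have color $\sum_{i\in I}e_i$, and $b,\bar b$ have color $\sum_{j\in J}e_j$. So Lemma~\ref{paths} and (E2) give the required equivalence, which we call $\psi$.

In general, $\beta$ is standard in $L$ by assumption. So there is an equivalence $\varphi\colon L\to\beta\cup\bar\beta$ which is the identity on $\beta$, and therefore carries $B$ onto $\bar\beta$. The equivalence $\Phi=\id\times\varphi$ of $(\alpha_1\cup\alpha_2)*L$ carries $X,X',Z$ onto their counterparts in the special case. Then $\Phi^{-1}\psi\Phi\colon X\to X'$ is the identity on $Z$.
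\end{proof}

\subsection{Coloring change}
For $n=3$, the next operation is the coloring change of \cite{LY}.

\begin{lem}\label{recolor}
Let $n\geq2$, and assume that any two colored simplicial spheres of rank $n-1$, with colors in the same space, are equivalent. Let $K$ be a colored simplicial sphere of rank $n$, and let $y$ be a vertex whose link $L$ is colored in a hyperplane $H$. Then replacing the color of $y$ by any other vector outside $H$ gives a sphere equivalent to $K$.
\end{lem}

\begin{proof}
Let $b$ and $c$ be the old and new colors. Both lie outside $H$, so $a=b+c$ is a nonzero vector of $H$. Let $L_0$ be the boundary of the $(n-1)$-dimensional cross-polytope. Color its pairs of opposite vertices by the vectors of a basis of $H$ containing $a$. Then $L_0$ is the join of two points of color $a$ with a complex $\Lambda$.

Write $y'$ for the recolored vertex. We have
\[
y*L_0=(a,b,a)*\Lambda,\qquad y'*L_0=(a,c,a)*\Lambda.
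\]
By Lemma~\ref{paths} and (E2), there is an equivalence $\psi\colon y*L_0\to y'*L_0$ which is the identity on $L_0$. By assumption, there is an equivalence $\varphi\colon L\to L_0$. The composite
\[
(\id\times\varphi)^{-1}\,\psi\,(\id\times\varphi)\colon\ y*L\to y'*L
\]
is the identity on $L$, and (E3) applies.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{sec3}

\subsection{All colored spheres are equivalent}
We begin with the linear ones.

\begin{prop}\label{linear}
Every facet of a linear sphere is standard.
\end{prop}

\begin{proof}
We use induction on the rank $n$. The only sphere of rank one is $D_1$. Let $n\geq2$, so that Lemma~\ref{dipole} is available in rank $n$.

Suppose that $\sigma$ and $\sigma'$ are joined by a $j$-edge in a linear sphere $K$. Cut $K$ along their common face and insert the cone over two copies of this face. This gives a linear sphere $K^+$ with two new facets $x,x'$. In its graph, the old edge is replaced by $j$-edges from $\sigma$ to $x$ and from $x'$ to $\sigma'$, while $x$ and $x'$ are joined by edges of all other labels. The facets $\sigma,x$ form a dipole of type $\{j\}$. Cancelling it gives $K$ again, with $x'$ in the place of $\sigma$. By Lemma~\ref{dipole},
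\begin{equation}\label{shift}
\sigma\text{ is standard in }K\iff x'\text{ is standard in }K^+.
\end{equation}

Now let $K'$ be obtained from $K$ by cancelling a dipole $\sigma_1,\sigma_2$ of type $I$. If all facets of $K$ are standard, then so are all facets of $K'$, by Lemma~\ref{dipole}. Conversely, suppose that all facets of $K'$ are standard. The same lemma handles every facet of $K$ except $\sigma_1$ and $\sigma_2$. By symmetry it suffices to treat $\sigma_1$.

Choose $j\notin I$, and let $\sigma'$ and $\sigma''$ be the $j$-neighbors of $\sigma_1$ and $\sigma_2$. Form $K^+$ at the $j$-edge from $\sigma_1$ to $\sigma'$. In $K^+$ the facets $\sigma_1,\sigma_2$ still form a dipole, since a path between them with labels outside $I$ would give such a path in $K$. Cancelling this dipole gives the sphere $(K')^+$ formed at the $j$-edge from $\sigma''$ to $\sigma'$. Since $\sigma''$ is standard in $K'$, \eqref{shift} shows that $x'$ is standard in $(K')^+$. By Lemma~\ref{dipole}, $x'$ is standard in $K^+$. By \eqref{shift} again, $\sigma_1$ is standard in $K$.

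Thus the property that all facets are standard is invariant under dipole moves. It holds for $D_n$, so Theorem~\ref{FG} completes the induction.
\end{proof}

\begin{prop}\label{all}
Any two simplicial spheres of rank $n$ colored in $(\Z_2)^n$ are equivalent.
\end{prop}

\begin{proof}
We show by induction on $n$ that each such sphere $K$ is equivalent to $D_n$. This is clear for $n=1$. Let $n\geq2$. Define the \emph{type} of a vertex to be the position of the first nonzero coordinate of its color.

For $j=1,\dots,n$ in turn, blow up edges with both ends of type $j$ until none is left. The new vertex has type greater than $j$, and every new edge contains it. So each step removes one such edge, and creates no edge with both ends of a type $i\leq j$. The process therefore ends, and then adjacent vertices always have different types.

Next, for $j=1,\dots,n$ in turn, change the color of every vertex $y$ of type $j$ to $e_j$. When $y$ is treated, its neighbors of type $i<j$ already have color $e_i$. Its remaining neighbors have type greater than $j$. Hence the link of $y$ is colored in the hyperplane on which the $j$-th coordinate vanishes. By Lemma~\ref{recolor} and the induction hypothesis, the change does not alter the equivalence class.

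We arrive at a linear sphere, which is equivalent to $D_n$ by Proposition~\ref{linear}.
\end{proof}

\subsection{Toric models}
To turn an equivalence into blow-ups, we use a refinement procedure due to De Concini and Procesi \cite{DP}. We include its short proof.

\begin{lem}\label{adapt}
Let $K$ be a simplicial complex. Let $\ell_1,\dots,\ell_r$ be functions on $C(K)$ that are linear on each orthant and integral on lattice points. After finitely many blow-ups of edges, no $\ell_i$ takes both signs on any orthant.
\end{lem}

\begin{proof}
The conclusion persists under subdivision, so we may treat one function $\ell$ at a time. Call an edge $yz$ \emph{mixed} if $\ell(y)>0>\ell(z)$, and give it the weight $\ell(y)-\ell(z)$. Blow up a mixed edge $yz$ of maximal weight, with new vertex $m=y+z$.

If $\ell(m)=0$, no new edge is mixed. If $\ell(m)>0$, a new mixed edge has the form $mx$ with $\ell(x)<0$. Its weight is smaller than that of the old mixed edge $yx$. The case $\ell(m)<0$ is symmetric. So the number of mixed edges of maximal weight drops, and no larger weight appears. Eventually no mixed edge remains.
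\end{proof}

We regard a complete smooth fan in $\R^n$ as a simplicial sphere colored by reduction mod 2. Its cone is $\R^n$, its lattice points form $\Z^n$, and the color of each is its reduction. Smooth star subdivisions of the fan are exactly the blow-ups of this colored sphere. The fan $\Sigma_0$ of projective space gives $(\Delta^n,\lambda_0)$.

\begin{prop}\label{toric}
Every simplicial sphere $K$ of rank $n\geq2$ colored in $(\Z_2)^n$ becomes isomorphic to a smooth projective fan after finitely many blow-ups of edges.
\end{prop}

\begin{proof}
By Proposition~\ref{all}, there is an equivalence $f\colon K\to\Sigma_0$. Consider the $n$-dimensional cones in Definition~\ref{equiv}(a). Each is cut out of an orthant by finitely many inequalities $\ell\geq0$, where $\ell$ is a nonzero integral linear form. Extend each of these forms to $C(K)$ by giving it the value zero on all other vertices. Lemma~\ref{adapt} yields an iterated blow-up $K_1$ on whose orthants none of them takes both signs.

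A generic point of a maximal orthant of $K_1$ lies in the interior of one of the cones above. The inequalities of that cone then hold on the whole orthant. Thus $f$ is linear on every orthant of $K_1$.

Since $f$ is a homeomorphism onto $\R^n$, the images of these orthants form a complete simplicial fan $\Sigma_1$. By Definition~\ref{equiv}(b), the images of the generators of an orthant generate all lattice points of the image cone. So $\Sigma_1$ is smooth. Since $f$ preserves colors, $K_1$ and $\Sigma_1$ are isomorphic as colored spheres.

It remains to achieve projectivity, for which we use the usual argument for the toric Chow lemma. Let $\ell_1,\dots,\ell_r$ be integral forms defining the hyperplanes spanned by the walls (cones of codimension one) of $\Sigma_1$. Apply Lemma~\ref{adapt} to them, and let $\Sigma$ be the resulting fan. Let $g_s$ be the function, linear on the cones of the fan after the $s$-th blow-up, which is $-1$ at the new ray generator and $0$ at all the others. It is strictly convex across the walls created by that blow-up. Put
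\[
h=\sum_i|\ell_i|+\sum_{s\geq1}\varepsilon^sg_s.
\]
This function is linear on the cones of $\Sigma$.

Consider a wall of $\Sigma$. If it lies in a wall of $\Sigma_1$, the first sum is strictly convex across it. Otherwise it lies in a wall created by some blow-up, say the $s$-th. Then the first sum is convex across it, $g_1,\dots,g_{s-1}$ are linear across it, and $g_s$ is strictly convex across it. So for small $\varepsilon>0$ the function $h$ is strictly convex across every wall, and $\Sigma$ is projective.
\end{proof}

\subsection{Completion of the proof}
We need two results on fans. The first is the toric weak factorization theorem of W\l odarczyk \cite{Wl} and Morelli \cite{Mo}. The projectivity of the intermediate fans follows from \cite[Theorem 0.3.1 and the remarks after it]{AKMW}, applied equivariantly with respect to the torus.

\begin{thm}[Weak factorization]\label{weak}
Any two smooth projective fans in $\R^n$ are connected by smooth star subdivisions and their inverses, through smooth projective fans.
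\end{thm}

Oda's strong factorization conjecture in dimension $n$ asserts that any two smooth fans in $\R^n$ with the same support have a common refinement which is obtained from each by smooth star subdivisions. It is classical for $n=2$.

\begin{thm}[Tschinkel--Zhang {\cite[Theorem 2]{TZ}}]\label{oda}
Oda's conjecture holds for $n=3$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (2) is Proposition~\ref{toric}, applied to the sphere dual to $P$. Let $\Sigma$ be the resulting fan.

Connect $\Sigma$ to $\Sigma_0$ by Theorem~\ref{weak}. Each fan in this chain is the normal fan of a simple polytope. So reduction mod 2 gives a chain of blow-ups and blow-downs within $\mathcal P^n$. By Lemma~\ref{codim2}, they can be replaced by ones of codimension two. This proves (1).

For (3), blow up the two pairs until they are given by complete smooth fans, as in (2). In a dimension where Oda's conjecture holds, these fans have a common iterated smooth star subdivision. Its reduction mod 2 is a common iterated blow-up of the two pairs. Theorem~\ref{oda} supplies the case $n=3$.
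\end{proof}

\section{Operations on $\mathcal M^n$}\label{sec4}

Let $M=M(P,\lambda)$, with its usual smooth structure, and let $F=F_1\cap\cdots\cap F_k$ be a face of codimension $k\geq2$. The facial submanifold $M_F$ is a small cover over $F$. The real blow-up of $M$ along $M_F$ replaces $M_F$ by the projectivization of its normal bundle, and the action lifts to it. The following fact is well known; see \cite{Ni} for $n=3$.

\begin{lem}\label{real}
The real blow-up of $M$ along $M_F$ is equivariantly homeomorphic to the small cover of the blow-up of $(P,\lambda)$ along $F$.
\end{lem}

\begin{proof}
Near a point of $M_F$, choose standard coordinates in which $M_F$ is given by $x_1=\cdots=x_k=0$ and $\lambda(F_i)$ changes the sign of $x_i$. The blow-up is covered by $k$ charts. In the $i$-th chart, $x_1,\dots,x_k$ are replaced by $x_i$ and the ratios $x_j/x_i$ for $j\neq i$. There $\lambda(F_j)$ changes only the sign of $x_j/x_i$. The element $\lambda(F_1)+\cdots+\lambda(F_k)$ changes only the sign of $x_i$, which defines the exceptional hypersurface.

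Hence the lifted action is locally standard. Its orbit space is $P$ with $F$ replaced by a facet $F\times\Delta^{k-1}$ of color $\lambda(F_1)+\cdots+\lambda(F_k)$. The lemma now follows from the reconstruction theorem \cite[Proposition 1.8]{DJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The small cover of $(\Delta^n,\lambda_0)$ is $\R P^n$ with its standard action. The small cover of a toric pair is the real locus of the corresponding variety. So Lemma~\ref{real} translates each part of Theorem~\ref{T1} into the corresponding part of Theorem~\ref{T2}. In (3) we take one of the two pairs to be $(\Delta^3,\lambda_0)$.
\end{proof}

\section{Application to equivariant cobordism}\label{sec5}

By a theorem of Stong \cite{St}, a closed $(\Z_2)^n$-manifold with finitely many fixed points bounds equivariantly if and only if its tangent representations at those points occur in isomorphic pairs. For a small cover, the fixed points correspond to the vertices of the polytope. The representation at a vertex is determined by the set of colors around it.

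\begin{proof}[Proof of Theorem~\ref{T3}]
Let $M'$ be the blow-up of $M=M(P,\lambda)$ along a face $F$ of codimension two. Let $a,b$ be the colors of the two facets containing $F$. Color $\Delta^2\times F$ as follows. The three facets coming from the sides of $\Delta^2$ receive $a,b,a+b$. The facet $\Delta^2\times(F\cap F_i)$ receives $\lambda(F_i)$. The resulting small cover $E$ is an $\R P^2$-bundle over $M_F$.

A vertex of $P$ outside $F$ contributes the same set of colors to $M$ and to $M'$. A vertex of $F$ contributes a set $\{a,b\}\cup R$ to $M$. It contributes the sets $\{a,a+b\}\cup R$ and $\{b,a+b\}\cup R$ to $M'$, and all three of these sets to $E$. By Stong's theorem,
\[
[M']=[M]+[E].
\]

By Theorem~\ref{T1}(1), every small cover is connected by such steps to the torus $T^n$ with its standard action. The torus bounds equivariantly, since its $2^n$ fixed points have the same representation. So every class is a sum of classes $[E]$.

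For $n=3$, each $E$ lies over a triangular prism with side colors $a,b,a+b$. It is therefore homeomorphic to $S^1\times\R P^2$ by \cite[Section 4]{LY}.
\end{proof}

\end{document}
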